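\documentclass[11pt]{article}
\usepackage[paper=letterpaper, margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[authoryear,round]{natbib}
\usepackage[noend,ruled]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\FoC}{\texttt{FoC}}

\title{Stateful Posted Pricing with Vanishing Regret\\ via a One-Round Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and direct proof of the theorem of Emek, Lavi, Niazadeh, and Shi that \emph{dynamic resource allocation with capacity constraints (DRACC)} admits posted price mechanisms with vanishing regret.
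Our mechanism copies the prices of a slowly changing policy on whatever it has in stock, and occasionally refuses to sell.
Its inventory is analyzed through one inequality about a single round, which is read off a two-by-two table and summed over time.
The proof uses no Markov decision processes, chasing oracles, or stochastic domination, and it invokes no outside theorem.
It also gives better bounds.
With $T$ users and at most $W$ active resources of capacity at most $C$, the exponent of $T$ in the regret drops from $3/4$ to $2/3$ for $k_t$-demand valuations, and from $1-\frac{1}{2CW+2}$ to $1-\frac{1}{CW+2}$ for arbitrary valuations.
\end{abstract}

\section{Introduction}

A seller who posts prices to a stream of buyers would like to earn nearly as much as the best rule in a given family, with no distributional assumption on the valuations.
When supply is unlimited, this can be done by learning from expert advice \citep{KL03,BH05}.
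Limited supply makes the problem \emph{stateful}: by the time the seller decides to adopt a successful rule, it may have run out of the very units that this rule is about to sell.

\citet{ELNS20} studied this difficulty in the DRACC model, where resources arrive and depart over time and buyers have combinatorial valuations.
Their main result (Theorems~3.9 and~3.10 of their paper)\footnote{All theorem numbers, bounds, and comparisons refer to the arXiv version of that paper.} is that the regret with respect to a finite collection $\Gamma$ of pricing policies can be made
\begin{equation}\label{eq:old}
O\Big((CW)^{\frac14}\,T^{\frac34}\sqrt{\log|\Gamma|}\Big)
\qquad\text{and}\qquad
O\Big(T^{\frac12\left(1+\frac{CW}{CW+1}\right)}\sqrt{\log|\Gamma|}\Big).
\end{equation}
The first bound is for valuations with an exchange property, which include $k_t$-demand valuations, and the second is for arbitrary valuations.

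Their proof encodes DRACC as a dynamic deterministic Markov decision process and builds an oracle that ``chases'' a policy from an arbitrary state.
It bounds the number of rounds in which the oracle fails by two stochastic domination arguments, one for each class of valuations.
It then splits time into episodes and reduces to learning with switching costs.

\paragraph{Our contributions and techniques.}
We prove the following stronger statement directly (see Theorem~\ref{thm:main}).
\begin{quote}
\emph{Every DRACC instance can be priced online with regret at most $4(CW\ln|\Gamma|)^{1/3}\,T^{2/3}$ if the valuations have the exchange property, and at most $4(\ln|\Gamma|)^{1/(CW+2)}\,T^{1-1/(CW+2)}$ in general.}
\end{quote}

The idea is to put a price on being behind, instead of counting the rounds needed to catch up.
The mechanism follows one policy at a time, called the leader, and refuses to sell with probability $\epsilon$ in each round.
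If it is $d$ units short of the leader's inventory, we charge it a debt $\psi(d)$.
We show that in every round, the lost revenue plus the change in debt is at most $\epsilon$ in expectation.
The two classes of valuations differ in one entry of a table: the debt is $d/\epsilon$ for the first class and $(1-\epsilon^d)/\epsilon^{CW}$ for the second.

Since the inequality holds in every round, there is nothing to restart when the leader changes, and no waiting time to analyze.
The mechanism also has no need to track the resources on which it is behind, as it withholds only those that are sold out.
The better exponents come from the same accounting.
We pay the cost $\epsilon T$ of refusing to sell once, whereas the original analysis includes it in the cost of every switch.

\paragraph{Additional related work and discussion.}
The closest earlier argument is that of \citet{ELNS20} itself, and we know of no other proof of their theorem.
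We take three ideas from it: refusing to sell at random, measuring the shortfall in inventory, and the exchange property.
The plan of following a rarely changing expert and resynchronizing with it was used before them by \citet{CDKN17} for online scheduling.
Learning with few switches is due to \citet{KV05}.
Our rule for choosing the leader is the shrinking dartboard of \citet{GVW10}, analyzed by the usual exponential weights calculation \citep{LW94,FS97}.
Thus Lemma~\ref{lem:leader} is known, and we prove it only to be self-contained.
Our second debt function is modeled on the classical waiting time for a run of successes \citep[Chapter~XIII]{Fel68}.
What is new is the one-round inequality (Lemma~\ref{lem:round}), the simpler pricing rule that it permits, and the resulting bounds.

One point of the model needs care.
\citet{ELNS20} describe their adversary as adaptive, but the switching cost guarantee that they invoke requires an oblivious adversary \citep[see][]{AT18}.
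We prove the theorem for every instance that is fixed in advance.
This restriction cannot be avoided: Proposition~\ref{prop:adaptive} shows that an adaptive adversary forces linear regret on every mechanism, even when $C=W=1$.

\section{Model and Definitions}\label{sec:model}

\paragraph{The DRACC problem.}
There are $T$ rounds, with one user in each.
Every resource is active during an interval of rounds and arrives with at most $C$ units.
The set $A_t$ of resources active in round $t$ has at most $W$ elements, and we write $K=CW\ge1$.
User $t$ has a valuation $v_t:2^{A_t}\to[0,1)$ with $v_t(\emptyset)=0$.
It is a \emph{$k_t$-demand} valuation if there are values $w_t^i\in[0,1)$ such that $v_t(S)$ is the largest total value of at most $k_t$ resources of $S$.
The resources and the valuations form the \emph{instance}.
It is arbitrary, but does not depend on the mechanism's coins.

\paragraph{Posted price mechanisms.}
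In round $t$, the mechanism learns $A_t$ and the capacities of the new resources, and posts prices $p\in(0,1]^{A_t}$.
The user buys one unit of each resource in the set $S_t(p)\subseteq A_t$ that maximizes her utility $v_t(S)-\sum_{i\in S}p(i)$.
Ties are broken by a fixed lexicographic order on incidence vectors.
The mechanism then observes $v_t$.
Because $v_t<1$ and buying nothing has utility $0$, every payment lies in $[0,1)$ and a resource priced at $1$ is never bought.
Prices are \emph{feasible} if every sold-out resource is priced at $1$.

For $B\subseteq A_t$, let $p[B]$ denote $p$ with the prices in $B$ raised to $1$.
Following \citet[Remark~3.5]{ELNS20}, we single out the valuations that satisfy
\begin{equation}\label{eq:exchange}
\big|S_t(p[B])\setminus S_t(p)\big|\;\le\;\big|S_t(p)\cap B\big|
\qquad\text{for all $p$ and $B$,}
\end{equation}
and we call this the \emph{exchange property}.

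\begin{lemma}\label{lem:demand}
(i) For any valuation, if $S_t(p)\cap B=\emptyset$, then $S_t(p[B])=S_t(p)$.
(ii) Every $k_t$-demand valuation has the exchange property.
\end{lemma}

\begin{proof}
(i) The utility of $S_t(p)$ is unchanged, no other utility rises, and the tie-breaking order is fixed.

(ii) Prices are positive, so the user buys at most $k_t$ resources, and her utility from such a set is the sum of the margins $w_t^i-p(i)$.
Hence she lists the resources of positive margin by decreasing margin, with ties ordered by index, and takes the first $k_t$, or all if there are fewer.
(If the lexicographic order favors inclusion, the list also contains those of margin zero.)
Passing to $p[B]$ strikes $B$ from the list.
At most one resource enters the first $k_t$ places for each one struck from them.
\end{proof}

\paragraph{Pricing policies and regret.}
A \emph{pricing policy} $\gamma$ maps inventory vectors to feasible prices.
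When $\gamma$ is run alone on the instance from round $1$, let $\lambda_t^\gamma$ be its inventory at the start of round $t$, let $p_t^\gamma$ be its prices, and let $q_t^\gamma$ be its revenue in that round.
By simulation, the mechanism knows $p_t^\gamma$ before it posts prices in round $t$, and $q_t^\gamma$ afterwards.
We write $\lambda_t$ and $q_t$ for the mechanism's own inventory and revenue.
Given $T$, $C$, $W$, and a collection $\Gamma$ of $n$ policies, the mechanism aims to minimize its \emph{regret}
\[
\max_{\gamma\in\Gamma}\sum_{t=1}^T q_t^\gamma-\Ex\Big[\sum_{t=1}^T q_t\Big].
\]

\section{Dynamic Posted Pricing via a Debt on Missing Inventory}\label{sec:main}

Our mechanism, \emph{follow or close} (\FoC), is given in Algorithm~\ref{alg:foc}.
It has two parameters, $\epsilon\in(0,1)$ and $\eta>0$, and it uses the losses and weights
\[
\ell_t(\gamma)=1-q_t^\gamma\in[0,1],
\qquad
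u_t(\gamma)=\exp\Big(-\eta\sum_{s<t}\ell_s(\gamma)\Big).
\]
Its prices are feasible, and those of round $t$ do not depend on $v_t$.

\begin{algorithm}[ht]
\caption{Posted price mechanism \FoC}\label{alg:foc}
Draw the leader $\gamma_1$ uniformly from $\Gamma$\;
\For{$t=1,\dots,T$}{
Let $O_t=\{i\in A_t:\lambda_t(i)=0\}$ be the set of sold-out resources\;
With probability $\epsilon$, \emph{close}: price everything at $1$. Otherwise \emph{follow}: post $p_t^{\gamma_t}[O_t]$\;
Observe $v_t$. With probability $e^{-\eta\ell_t(\gamma_t)}$, keep $\gamma_{t+1}=\gamma_t$. Otherwise redraw $\gamma_{t+1}$ from $\Gamma$ with probabilities proportional to $u_{t+1}$\;
}
\end{algorithm}

\subsection{The Leader}

The losses come from simulations on a fixed instance, so the sequence of leaders is independent of the coins that decide when to close.
Let $N$ be the number of rounds $t<T$ with $\gamma_{t+1}\ne\gamma_t$.

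\begin{lemma}[\citealp{GVW10}]\label{lem:leader}
We have $\Ex[N]\le\eta T$, and for every $\gamma\in\Gamma$,
\[
\sum_{t=1}^T q_t^\gamma-\Ex\Big[\sum_{t=1}^T q_t^{\gamma_t}\Big]\;\le\;\frac{\ln n}{\eta}+\frac{\eta T}{2}.
\]
\end{lemma}

\begin{proof}
Each round has a redraw with probability at most $1-e^{-\eta}\le\eta$, which bounds $\Ex[N]$.

Let $Z_t=\sum_\gamma u_t(\gamma)$.
We claim that $\Pr[\gamma_t=\gamma]=u_t(\gamma)/Z_t$, which is clear for $t=1$.
If it holds for $t$, then $\gamma$ is the leader in round $t$ and is kept with probability $u_{t+1}(\gamma)/Z_t$.
So a kept leader and a redrawn leader are both distributed proportionally to $u_{t+1}$, and the claim holds for $t+1$.
Using $e^{-x}\le1-x+x^2/2$ for $x\ge0$, we get
\[
Z_{t+1}/Z_t=\Ex\big[e^{-\eta\ell_t(\gamma_t)}\big]\le\exp\big(-\eta\,\Ex[\ell_t(\gamma_t)]+\eta^2/2\big).
\]
Multiply over $t$, use $Z_1=n$ and $Z_{T+1}\ge u_{T+1}(\gamma)$, and take logarithms.
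\end{proof}

\subsection{The One-Round Inequality}

The \emph{deficit} at the start of round $t$ is the number of units that the leader has and the mechanism lacks:
\[
D_t=\sum_{i\in A_t}\max\big\{\lambda_t^{\gamma_t}(i)-\lambda_t(i),\,0\big\}.
\]
Let $D_t'$ be the same sum after both have made their sales of round $t$.
Both $D_t$ and $D'_t$ lie in $\{0,\dots,K\}$.
We define the \emph{debt} $\psi$ and an upper bound $M\ge1$ on it in one of two ways:
\[
\begin{array}{lll}
\text{(a) if all valuations have the exchange property:} & \psi(d)=d/\epsilon, & M=K/\epsilon;\\[3pt]
\text{(b) for arbitrary valuations:} & \psi(d)=(1-\epsilon^d)/\epsilon^K,\quad & M=1/\epsilon^K.
\end{array}
\]
In both cases $\psi$ is increasing, $\psi(0)=0$, and $\psi(K)\le M$.

\begin{lemma}\label{lem:round}
In every round $t$, we have
$\;\Ex\big[q_t^{\gamma_t}-q_t\big]\le\epsilon+\Ex\big[\psi(D_t)-\psi(D_t')\big]$.
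\end{lemma}

\begin{proof}
Condition on all the leaders and on the closing coins of the earlier rounds.
This fixes $d=D_t$, the sold-out set $O=O_t$, and the set $S=S_t(p_t^{\gamma_t})$ sold by the leader.
Only the closing coin of round $t$ remains random.
Let $S'$ be the set sold by the mechanism, and let $L=q_t^{\gamma_t}-q_t\le1$.

The term of resource $i$ in the deficit can rise only if $i\in S'\setminus S$, and then by at most one.
It falls by one if $i\in S\cap O$, since the leader sells a unit of a resource of which the mechanism has none.
Therefore
\[
D_t'\;\le\;d-|S\cap O|+|S'\setminus S|.
\]
If the mechanism closes, then $S'=\emptyset$.
If it follows and $S\cap O=\emptyset$, then it sells $S'=S$ at the leader's prices, by Lemma~\ref{lem:demand}(i).
If it follows in case~(a), then $|S'\setminus S|\le|S\cap O|$ by~\eqref{eq:exchange}.
This gives the following table.
\begin{center}
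\begin{tabular}{lll}
\toprule
 & close (probability $\epsilon$) & follow (probability $1-\epsilon$)\\
\midrule
$S\cap O=\emptyset$ & $L\le1$, \ $D_t'\le d$ & $L=0$, \ $D_t'\le d$\\
$S\cap O\ne\emptyset$ & $L\le1$, \ $D_t'\le d-1$ & $L\le1$, \ $D_t'\le d$ in (a), \ $D_t'\le K$ in (b)\\
\bottomrule
\end{tabular}
\end{center}
We must show that $\Ex[L+\psi(D_t')]\le\psi(d)+\epsilon$.
In the first row this is immediate.
In the second row $d\ge1$, and the expectation is at most
\begin{align*}
\text{(a)}\qquad&1+\epsilon\,\psi(d-1)+(1-\epsilon)\,\psi(d)=\psi(d),\\
\text{(b)}\qquad&1+\epsilon\,\psi(d-1)+(1-\epsilon)\,\psi(K)
=1+\frac{1-\epsilon^d-(1-\epsilon)\epsilon^K}{\epsilon^K}=\psi(d)+\epsilon.\qedhere
\end{align*}
\end{proof}

\subsection{Assembling the Regret Bound}

\begin{theorem}\label{thm:main}
For $T$-round DRACC instances and any collection of $n$ pricing policies, there is a posted price mechanism whose regret is at most
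\begin{enumerate}
\item[(a)] $4\,(CW\ln n)^{\frac13}\,T^{\frac23}$ for valuations with the exchange property, including $k_t$-demand valuations;
\item[(b)] $4\,(\ln n)^{\frac{1}{CW+2}}\,T^{\frac{CW+1}{CW+2}}$ for arbitrary valuations.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\epsilon=(K\ln n/T)^{1/3}$ in case~(a) and $\epsilon=(\ln n/T)^{1/(K+2)}$ in case~(b).
The claimed bound is then $4\epsilon T$.
If $n=1$, play the only policy, and if $\epsilon\ge1$, any mechanism meets the bound.
Otherwise run \FoC{} with $\eta=\epsilon/M$, noting that $M\ln n=\epsilon^2T$ in both cases.

Initially $D_1=0$.
If $\gamma_{t+1}=\gamma_t$, then $D_{t+1}\le D_t'$, because departures remove nonnegative terms from the deficit and arrivals add zero terms.
If the leader changes, the debt rises by at most $M$.
Hence $\sum_t\big(\psi(D_t)-\psi(D_t')\big)\le MN$, and summing Lemma~\ref{lem:round} over $t$ gives
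\[
\Ex\Big[\sum_{t=1}^T\big(q_t^{\gamma_t}-q_t\big)\Big]\le\epsilon T+M\,\Ex[N].
\]
By Lemma~\ref{lem:leader}, the regret is at most
\[
\epsilon T+M\eta T+\frac{\ln n}{\eta}+\frac{\eta T}{2}
=3\epsilon T+\frac{\epsilon T}{2M}\le4\epsilon T.\qedhere
\]
\end{proof}

The theorem implies both bounds in~\eqref{eq:old} for all values of the parameters.
Indeed, the regret never exceeds $T$, and $\min\{1,x^\alpha\}\le x^\beta$ whenever $x\ge0$ and $0<\beta\le\alpha$.
So the regret is at most $4T(K\ln n/T)^{1/4}$ in case~(a), and at most $4T(\ln n/T)^{1/(2K+2)}$ in case~(b).
These are the bounds in~\eqref{eq:old}, with a smaller power of $\log n$.

The next proposition is not part of the proof above.
It shows that the instance has to be fixed in advance.
Its construction repeats the ``two periods, one unit'' example that \citet{WLCS26} use for competitive ratios.

\begin{proposition}\label{prop:adaptive}
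Let $T$ be even, and suppose that $v_t$ may depend on the mechanism's earlier sales.
Then there are two policies and an adversary with $C=W=1$ such that, for every mechanism, one of the policies earns in expectation at least $3T/40$ more than the mechanism on the realized valuations.
\end{proposition}

\begin{proof}
Resource $j$ has one unit and is active in rounds $2j-1$ and $2j$.
User $2j-1$ values it at $0.4$.
User $2j$ values it at $0.9$ if the mechanism has already sold it, and at $0$ otherwise.
The two policies post the prices $0.3$ and $0.8$, respectively, whenever the unit is in stock.
If the mechanism makes $X$ sales in odd rounds, then it earns at most $0.4X$ in total, while the policies earn $0.15T$ and $0.8X$.
In every run, the average of these two amounts exceeds the mechanism's revenue by at least $0.075T=3T/40$.
\end{proof}

\section{Applications}

\subsection{Dynamic Bipartite Matching}

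In the matching problem of \citet[Section~4.2]{ELNS20}, the left nodes are resources with one unit each, and at most $W$ of them are present at a time.
The $T$ right nodes are users who buy at most one resource.
This is DRACC with $C=1$ and $k_t=1$, so Theorem~\ref{thm:main}(a) improves their bound of $O(W^{1/4}T^{3/4}\sqrt{\log n})$.

\begin{corollary}
Matching over dynamic bipartite graphs admits a posted price mechanism with regret at most $4(W\ln n)^{1/3}\,T^{2/3}$.
\end{corollary}

\subsection{Chasable Decision Processes}

For completeness, we note that Lemma~\ref{lem:leader} also yields the abstract result of \citet[Theorem~3.8]{ELNS20}, by their own reduction.
There, each of $n\ge2$ policies has simulated rewards in $[0,1]$ that are known at the end of each round.
An oracle is assumed which, started from any state, loses at most $\sigma$ in expectation against a given policy over any given interval of rounds.

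Choose leaders as in Algorithm~\ref{alg:foc}, start the oracle on $\gamma_1$, and restart it whenever the leader changes.
Conditioned on the leaders, the oracle runs on $N+1$ fixed intervals.
The proof of Lemma~\ref{lem:leader} uses only that rewards lie in $[0,1]$, so the regret is at most
\[
\sigma(1+\eta T)+\frac{\ln n}{\eta}+\frac{\eta T}{2}.
\]
For $1\le\sigma\le T$ and $\eta=\sqrt{\ln n/(\sigma T)}$, this is $O(\sqrt{\sigma T\log n})$.

\begin{thebibliography}{99}

\bibitem[Altschuler and Talwar(2018)]{AT18}
J.~Altschuler and K.~Talwar.
Online learning over a finite action set with limited switching.
In \emph{COLT}, 2018. arXiv:1803.01548.

\bibitem[Blum and Hartline(2005)]{BH05}
A.~Blum and J.~D. Hartline.
Near-optimal online auctions.
In \emph{SODA}, 2005.

\bibitem[Chawla et~al.(2017)]{CDKN17}
S.~Chawla, N.~Devanur, J.~Kulkarni, and R.~Niazadeh.
Truth and regret in online scheduling.
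In \emph{EC}, 2017. arXiv:1703.00484.

\bibitem[Emek et~al.(2020)]{ELNS20}
Y.~Emek, R.~Lavi, R.~Niazadeh, and Y.~Shi.
Stateful posted pricing with vanishing regret via dynamic deterministic Markov decision processes.
arXiv:2005.01869, 2020.
Also in \emph{NeurIPS}, 2020, and \emph{Mathematics of Operations Research}, 2024, doi:10.1287/moor.2023.1375.

\bibitem[Feller(1968)]{Fel68}
W.~Feller.
\emph{An Introduction to Probability Theory and Its Applications}, volume~I.
Wiley, third edition, 1968.

\bibitem[Freund and Schapire(1997)]{FS97}
Y.~Freund and R.~E. Schapire.
A decision-theoretic generalization of on-line learning and an application to boosting.
\emph{Journal of Computer and System Sciences}, 55(1):119--139, 1997.

\bibitem[Geulen et~al.(2010)]{GVW10}
S.~Geulen, B.~V\"ocking, and M.~Winkler.
Regret minimization for online buffering problems using the weighted majority algorithm.
In \emph{COLT}, pages 132--143, 2010.

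\bibitem[Kalai and Vempala(2005)]{KV05}
A.~Kalai and S.~Vempala.
Efficient algorithms for online decision problems.
\emph{Journal of Computer and System Sciences}, 71(3):291--307, 2005.

\bibitem[Kleinberg and Leighton(2003)]{KL03}
R.~Kleinberg and T.~Leighton.
The value of knowing a demand curve: Bounds on regret for online posted-price auctions.
In \emph{FOCS}, 2003.

\bibitem[Littlestone and Warmuth(1994)]{LW94}
N.~Littlestone and M.~K. Warmuth.
The weighted majority algorithm.
\emph{Information and Computation}, 108(2):212--261, 1994.

\bibitem[Wang et~al.(2026)]{WLCS26}
Z.~Wang, H.~Li, N.~Chen, and J.~Song.
Reinforcement learning for online resource allocation against an adaptive adversary.
arXiv:2611.39876, 2026.

\end{thebibliography}

\end{document}
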